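\documentclass{amsart}
\usepackage{amssymb}
\begin{document}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
 \renewcommand{\theequation}{\thesection.\alph{equation}}
 \@addtoreset{equation}{section}
\makeatother
\title[A normal form for $k$-curvature homogeneous manifolds]
{A Taylor normal form for complete $k$-curvature homogeneous pseudo-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For each $k\ge2$, Gilkey and Nik\v cevi\'c found complete Ricci flat metrics of neutral signature, with vanishing scalar Weyl
invariants, that are $k$-curvature homogeneous without being locally affine homogeneous. We give a short proof of their theorem.
Regrouping one Taylor expansion yields a global normal form centered at any point, and the curvature model is read off in the
coordinate frame. A recurrence relation for the curvature detects the failure of homogeneity.
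\end{abstract}
\maketitle

\section{Introduction}\label{sect-1}

Let $\mathcal M=(M,g)$ be a pseudo-Riemannian manifold with Levi-Civita connection $\nabla$. The curvature operator and the
curvature tensor are
$$\mathcal R(\xi_1,\xi_2):=[\nabla_{\xi_1},\nabla_{\xi_2}]-\nabla_{[\xi_1,\xi_2]},\qquad
R(\xi_1,\xi_2,\xi_3,\xi_4):=g(\mathcal R(\xi_1,\xi_2)\xi_3,\xi_4)\,.$$
An inner product space equipped with tensors $A^0,\dots,A^k$ is a {\it $k$-model} for $\mathcal M$ if it is isomorphic to
$(T_PM,g,R,\dots,\nabla^kR)$ for every $P\in M$. When a $k$-model exists, $\mathcal M$ is {\it $k$-curvature homogeneous}. It is
{\it $k$-modeled} on a homogeneous space if the two manifolds share a $k$-model.

There are parallel notions that involve only the connection. We call $\mathcal M$ {\it affine $k$-curvature homogeneous} if the
isomorphism type of $(T_PM,\mathcal R,\dots,\nabla^k\mathcal R)$ does not depend on $P$. We call it {\it locally affine
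homogeneous} if any point can be carried to any other by a local diffeomorphism preserving $\nabla$.

The following result is the background to the subject. It is not used in our proofs.

\begin{theorem}[Singer \cite{S60}; Podest\`a and Spiro \cite{PS96}]\label{thm-1.1}
For each signature $(r,s)$ there is an integer $k_{r,s}$ such that, among complete simply connected manifolds of that signature,
$k_{r,s}$-curvature homogeneity implies homogeneity.
\end{theorem}

Riemannian manifolds that are $0$-curvature homogeneous but not locally homogeneous go back to Takagi \cite{T74}. In Lorentzian
signature, Bueken and Vanhecke \cite{BV97} reached order $1$, and Milson and Pelavas \cite{MP07} reached order $2$. Gilkey and
Nik\v cevi\'c \cite{GN04} showed that every order occurs in neutral signature. We now describe their examples.

Fix $p\ge0$. Put $w=(y,z_0,\dots,z_p)$ and $\bar w=(\bar y,\bar z_0,\dots,\bar z_p)$, and use $(x,w,\bar x,\bar w)$ as
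coordinates on $\mathbb R^{2p+6}$. A smooth function $F=F(w)$ determines a metric of signature $(p+3,p+3)$:
$$g_F:=2\,dx\,d\bar x+2\,dw\cdot d\bar w-2F(w)\,dx^2\,.$$
For $f\in C^\infty(\mathbb R)$, set
$$F_f(w):=f(y)+\textstyle\sum_{i=0}^pz_iy^{i+1}\quad\text{and}\quad\mathcal M_f:=(\mathbb R^{2p+6},g_{F_f})\,.$$

Let $V$ have basis $\{X,Y,Z_0,\dots,Z_p,\bar X,\bar Y,\bar Z_0,\dots,\bar Z_p\}$. For $0\le k\le p+2$, let
$\mathcal U^k:=(V,\langle\cdot,\cdot\rangle,A^0,\dots,A^k)$. Up to the usual $\mathbb Z_2$ symmetries, the non-zero components are
\begin{equation}\label{eqn-1.a}
\begin{gathered}
\langle X,\bar X\rangle=\langle Y,\bar Y\rangle=\langle Z_i,\bar Z_i\rangle=1,\\
A^j(X,\eta_1,\eta_2,X;\eta_3,\dots,\eta_{j+2})=1\,.
\end{gathered}
\end{equation}
Here $(\eta_1,\dots,\eta_{j+2})$ is any rearrangement of $(Z_j,Y,\dots,Y)$ if $j\le p$, and is $(Y,\dots,Y)$ if $j=p+1$ or $j=p+2$.

The {\it scalar Weyl invariants} are the complete metric contractions of tensor products of the $\nabla^kR$. A manifold is
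{\it nilpotent Osserman} if every Jacobi operator $J(\xi):=\mathcal R(\cdot,\xi)\xi$ is nilpotent. It is {\it nilpotent
Ivanov-Petrova} if $\mathcal R(e_1,e_2)$ is nilpotent for every orthonormal pair $\{e_1,e_2\}$.

\begin{theorem}\label{thm-1.2}
Let $f\in C^\infty(\mathbb R)$.
\begin{enumerate}
\item $\mathcal M_f$ is geodesically complete, and each map $\exp_P$ is a diffeomorphism onto $\mathbb R^{2p+6}$.
\item The scalar Weyl invariants and the Ricci tensor of $\mathcal M_f$ are zero, and $\mathcal M_f$ is nilpotent Osserman and
nilpotent Ivanov-Petrova.
\item $\mathcal M_f$ has $p$-model $\mathcal U^p$.
\item $\mathcal M_f$ has $(p+2)$-model $\mathcal U^{p+2}$ provided $f^{(p+3)}$ and $f^{(p+4)}$ are positive.
\end{enumerate}
\end{theorem}

The next covariant derivative decides whether $\mathcal M_f$ is homogeneous.

\begin{theorem}\label{thm-1.3}
Let $f^{(p+3)}$ and $f^{(p+4)}$ be positive, and put
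$$\alpha_f:=f^{(p+3)}f^{(p+5)}\{f^{(p+4)}\}^{-2}\,.$$
\begin{enumerate}
\item If a linear isomorphism between the tangent spaces at $P$ and at $Q$ preserves $\nabla^k\mathcal R$ for $k=p+1,p+2,p+3$,
then $\alpha_f(P)=\alpha_f(Q)$. In particular, local diffeomorphisms that preserve $\nabla$ also preserve $\alpha_f$.
\item The following conditions are equivalent:
\begin{enumerate}
\item $\mathcal M_f$ is homogeneous.
\item $\mathcal M_f$ is locally affine homogeneous.
\item $\mathcal M_f$ is affine $(p+3)$-curvature homogeneous.
\item $\alpha_f$ is constant.
\item $f^{(p+3)}(y)=ce^{y/b}$ for some positive constants $b$ and $c$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Taking $p=k-2$ in the next result gives the examples mentioned in the abstract. It also shows that $k_{p+3,p+3}\ge p+3$.

\begin{theorem}\label{thm-1.4}
The manifold $\mathcal M_{e^y+e^{2y}}$ is $(p+2)$-modeled on the homogeneous space $\mathcal M_{e^y}$, but none of its non-empty
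open subsets is affine $(p+3)$-curvature homogeneous.
\end{theorem}

A $0$-model is {\it indecomposable} if it is not the orthogonal direct sum of two $0$-models of positive dimension.

\begin{theorem}\label{thm-1.5}
Let $p=0$. Then $\mathcal M_0$ is a symmetric space with indecomposable $0$-model, and every $\mathcal M_f$ is $0$-modeled on
$\mathcal M_0$.
\end{theorem}

\begin{remark}\rm
These statements contain Theorems 1.3--1.7 of the arXiv version of \cite{GN04}, with two points of wording. The term
``irreducible'' there means indecomposable, as in \cite{GN05}. The order $2p+2$ printed in Theorem 1.5 (2) there is a misprint
for $p+2$, the order given in its proof. Condition (2e) above identifies the functions excluded in \cite{GN04} by the word
``generic''.
\end{remark}

The main work in \cite{GN04} is the construction of the model. Two triangular systems of equations in the curvature components
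are solved for an adapted frame, which is then completed by a dual frame and rescaled. The same method is used for a related
family in \cite{GN05}. Homogeneity of $\mathcal M_{e^y}$ is then deduced from Theorem \ref{thm-1.1}, or from the work of Belger
and Kowalski \cite{BK94} on analytic metrics. We replace all of this by the following result, whose proof is a regrouping of the
Taylor expansion of $F_f$ and does not involve the curvature.

\begin{theorem}\label{thm-1.7}
Let $f\in C^\infty(\mathbb R)$, let $P$ be a point with $y$-coordinate $y_0$, and let $a$ and $b$ be non-zero reals. Define $h$ by
$$h(0)=\dots=h^{(p+2)}(0)=0\quad\text{and}\quad h^{(p+3)}(y)=a^2b^{p+3}f^{(p+3)}(y_0+by)\,.$$
Then some global isometry from $\mathcal M_h$ to $\mathcal M_f$ sends $0$ to $P$.
\end{theorem}

Several ingredients come from earlier work. The metrics, the models, the function $\alpha_f$, and the values of $a$ and $b$ in
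Equation (\ref{eqn-4.c}) are those of \cite{GN04}. The four dimensional form of $\alpha_f$ is due to Derdzinski; see
\cite[Theorem 1.1]{DGN04}. Analogues of Theorem \ref{thm-1.3} (2) for related families appear in \cite{DGN04,GN05}. The
computations of Sections \ref{sect-2} and \ref{sect-3} are essentially those of \cite{DGN04,GN05}, and are included to keep the
proof self-contained. Lemma \ref{lem-4.1} adapts the classical changes of Brinkmann coordinates on a pp-wave; compare
\cite[Section 3]{GL14}. Recurrence of the curvature is familiar for three dimensional Walker metrics \cite{GGN12}; a higher order
version replaces the test vectors and the auxiliary Riemannian metric of \cite{GN04}.

Sections \ref{sect-2} and \ref{sect-3} treat the geodesics and the curvature, and give the first two assertions of Theorem
\ref{thm-1.2}. Section \ref{sect-4} proves Theorem \ref{thm-1.7} and derives the other two. Theorems \ref{thm-1.3} and
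\ref{thm-1.4} are proved in Section \ref{sect-5}, and Theorem \ref{thm-1.5} in Section \ref{sect-6}.

\section{The geodesics of $\mathcal M_f$}\label{sect-2}

In this section and the next, $F$ is arbitrary. Greek indices label the coordinates $w_\mu$, and we write
$\partial_\mu:=\partial_{w_\mu}$. The only non-constant coefficient of $g_F$ is $g_F(\partial_x,\partial_x)=-2F$. By the Koszul
formula, the coordinate fields therefore have zero covariant derivatives except for
\begin{equation}\label{eqn-2.a}
\nabla_{\partial_x}\partial_x=\textstyle\sum_\mu(\partial_\mu F)\,\partial_{\bar w_\mu},\qquad
\nabla_{\partial_x}\partial_\mu=\nabla_{\partial_\mu}\partial_x=-(\partial_\mu F)\,\partial_{\bar x}\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-1.2} (1)]
Put $q=(x,w)$ and $\bar q=(\bar x,\bar w)$. By Equation (\ref{eqn-2.a}), geodesics are the solutions of $\ddot q=0$ and
$\ddot{\bar q}=B(q,\dot q)$ for a certain smooth map $B$. The solution with initial point $P=(q_0,\bar q_0)$ and initial velocity
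$(v,\bar v)$ is
$$q(t)=q_0+tv,\qquad\bar q(t)=\bar q_0+t\bar v+\textstyle\int_0^t(t-s)B(q_0+sv,v)\,ds\,,$$
and exists for all $t$. Thus $\exp_P(v,\bar v)=P+(v,\bar v+E(v))$ with $E$ smooth. This map has the smooth inverse
$P+(v,\bar v)\mapsto(v,\bar v-E(v))$.
\end{proof}

\section{The curvature of $\mathcal M_f$}\label{sect-3}

The fields $\partial_{\bar x}$ and $\partial_{\bar w_\mu}$ are parallel and span a totally isotropic distribution $\mathcal K$.
Their metric duals $dx$ and $dw_\mu$ are therefore parallel, null, and mutually orthogonal. Differentiating Equation
(\ref{eqn-2.a}) gives
$$\mathcal R(\partial_x,\partial_\mu)\partial_\nu=(\partial_\mu\partial_\nu F)\,\partial_{\bar x},\qquad
\mathcal R(\partial_x,\partial_\mu)\partial_x=-\textstyle\sum_\nu(\partial_\mu\partial_\nu F)\,\partial_{\bar w_\nu}\,.$$
Apart from those obtained by skew-symmetry, all other components of $\mathcal R$ are zero. With the convention
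$\omega\wedge\omega':=\omega\otimes\omega'-\omega'\otimes\omega$, this is the case $k=0$ of
\begin{equation}\label{eqn-3.a}
\begin{split}
\nabla^kR=\textstyle\sum\ &(\partial_\mu\partial_\nu\partial_{\sigma_1}\cdots\partial_{\sigma_k}F)\\
&\cdot(dx\wedge dw_\mu)\otimes(dw_\nu\wedge dx)\otimes dw_{\sigma_1}\otimes\dots\otimes dw_{\sigma_k}\,.
\end{split}
\end{equation}
The general case follows by induction: the $1$-forms are parallel, so $\nabla$ acts only on the coefficients.

\begin{proof}[Proof of Theorem \ref{thm-1.2} (2)]
In a product of the tensors (\ref{eqn-3.a}), any metric contraction pairs two of the forms $dx,dw_\mu$, and so gives zero. This
disposes of the Weyl invariants and of the Ricci tensor. The operators $J(\xi)$ and $\mathcal R(\xi_1,\xi_2)$ take values in
$\mathcal K$ and vanish on $\mathcal K$, so their squares are zero.
\end{proof}

\section{A normal form and a model for $\mathcal M_f$}\label{sect-4}

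Up to isometry, we may change $w$ affinely, multiply $F$ by a positive constant, and add an affine function to $F$.

\begin{lemma}\label{lem-4.1}
Let $\Lambda(w)=Lw+w^0$ be an invertible affine map, let $\lambda(w)=\kappa\cdot w+\lambda_0$, and let $a\ne0$. Put
$G:=a^2F\circ\Lambda+\lambda$. If $P$ has $w$-coordinate $w^0$, then there is a diffeomorphism of $\mathbb R^{2p+6}$ that sends
$0$ to $P$ and pulls $g_F$ back to $g_G$.
\end{lemma}

\begin{proof}
Consider the diffeomorphisms
\begin{align*}
\Psi(x,w,\bar x,\bar w)&:=(ax,\ \Lambda(w),\ a^{-1}\bar x,\ (L^{-1})^{t}\bar w),\\
\Phi(x,w,\bar x,\bar w)&:=(x,\ w,\ \bar x-x\lambda(w),\ \bar w+\tfrac12x^2\kappa)\,.
\end{align*}
Then $\Psi^*g_F=g_H$ for $H:=a^2F\circ\Lambda$, and
$$\Phi^*g_H=g_H-2\,dx\,(\lambda\,dx+x\,\kappa\cdot dw)+2x\,(\kappa\cdot dw)\,dx=g_{H+\lambda}\,.$$
The map $\Psi\circ\Phi$ sends $0$ to $(0,w^0,0,0)$. Follow it by a translation in $(x,\bar x,\bar w)$, which preserves $g_F$, to
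reach $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1.7}]
Let $(y_0,z^0)$ be the $w$-coordinate of $P$ and let $t:=y-y_0$. The function $F_f(y,z)$ is the sum of the two left hand sides
below, which we expand in powers of $t$:
\begin{align*}
F_f(y,z^0)&=c_0+c_1t+\dots+c_{p+2}t^{p+2}+r(t),\\
\textstyle\sum_i(z_i-z_i^0)y^{i+1}&=\ell+u_0t+\dots+u_pt^{p+1}\,.
\end{align*}
The $c_j$ are constants. The Taylor remainder $r$ satisfies $r(0)=\dots=r^{(p+2)}(0)=0$ and $r^{(p+3)}(t)=f^{(p+3)}(y_0+t)$, so
$h(y)=a^2r(by)$. The coefficients $\ell,u_0,\dots,u_p$ are linear functions of $z-z^0$. If all the $u_i$ vanish, then
$\sum_i(z_i-z^0_i)y^{i+1}$ is constant in $y$, and so $z=z^0$. Hence the $u_i$ are linearly independent.

Now add the two lines, grouping $c_{i+2}t^{i+2}$ with $u_it^{i+1}$:
\begin{equation}\label{eqn-4.a}
F_f=(c_0+c_1t+\ell)+r(t)+\textstyle\sum_{i=0}^p(u_i+c_{i+2}t)\,t^{i+1}\,.
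\end{equation}
The functions $\hat y:=t/b$ and $\hat z_i:=a^2b^{i+1}(u_i+c_{i+2}t)$ are affine coordinates centered at $(y_0,z^0)$. In these
coordinates, Equation (\ref{eqn-4.a}) says that $a^2F_f$ differs from $F_h(\hat y,\hat z)$ by an affine function. Apply Lemma
\ref{lem-4.1} with $\Lambda:(\hat y,\hat z)\mapsto(y,z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1.2} (3,4)]
By Theorem \ref{thm-1.7}, we may work at the origin of $\mathcal M_h$ instead of at $P$. There $F_h$ vanishes, and its only
possibly non-zero derivatives of order $j+2\ge2$ are
\begin{equation}\label{eqn-4.b}
\begin{aligned}
\partial_{z_j}\partial_y^{j+1}F_h(0)&=(j+1)!&&\text{if }j\le p,\\
\partial_y^{j+2}F_h(0)&=a^2b^{j+2}f^{(j+2)}(y_0)&&\text{if }j>p\,.
\end{aligned}
\end{equation}
Take the coordinate basis, with the factorials removed:
$$X=\partial_x,\ \ Y=\partial_y,\ \ Z_i=\frac{\partial_{z_i}}{(i+1)!},\ \
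\bar X=\partial_{\bar x},\ \ \bar Y=\partial_{\bar y},\ \ \bar Z_i=(i+1)!\,\partial_{\bar z_i}\,.$$
By Equations (\ref{eqn-3.a}) and (\ref{eqn-4.b}), the metric and the tensors $\nabla^jR$ for $j\le p$ have the components
(\ref{eqn-1.a}), whatever $a$ and $b$ are. This proves Assertion (3). Under the hypothesis of Assertion (4), choose
\begin{equation}\label{eqn-4.c}
b:=f^{(p+3)}(y_0)/f^{(p+4)}(y_0)\quad\text{and}\quad a:=\{b^{p+3}f^{(p+3)}(y_0)\}^{-1/2}\,.
\end{equation}
The second line of Equation (\ref{eqn-4.b}) then equals $1$ for $j=p+1$ and for $j=p+2$.
\end{proof}

\section{A local invariant}\label{sect-5}

\begin{proof}[Proof of Theorem \ref{thm-1.3} (1)]
Let $T\ne0$ be the tensor obtained by raising the last index of $(dx\wedge dy)\otimes(dy\wedge dx)$. Since $F_f-f$ is a polynomial
of degree $p+2$, Equation (\ref{eqn-3.a}) gives $\nabla^k\mathcal R=f^{(k+2)}\,T\otimes dy^{\otimes k}$ for $k>p$. Setting
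$\theta:=(f^{(p+4)}/f^{(p+3)})\,dy$, we obtain
$$\nabla^{p+2}\mathcal R=\nabla^{p+1}\mathcal R\otimes\theta\quad\text{and}\quad
\nabla^{p+3}\mathcal R=\alpha_f\,\nabla^{p+2}\mathcal R\otimes\theta\,.$$
As $\nabla^{p+1}\mathcal R\ne0$, the first relation determines $\theta$. As $\nabla^{p+2}\mathcal R\otimes\theta\ne0$, the second
then determines $\alpha_f$. So a linear isomorphism that preserves the three tensors preserves $\theta$, and hence $\alpha_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1.3} (2)]
The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) hold on any manifold, and (c) $\Rightarrow$ (d) follows from
Assertion (1).

Assume (d). The positive function $f^{(p+3)}/f^{(p+4)}$ has constant derivative $1-\alpha_f$. A positive affine function on
$\mathbb R$ is constant, so this quotient is a constant $b>0$. This gives (e).

Assume (e). With the choice (\ref{eqn-4.c}), the function $h$ of Theorem \ref{thm-1.7} satisfies
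$$h^{(p+3)}(y)=f^{(p+3)}(y_0+by)/f^{(p+3)}(y_0)=e^y\,,$$
so $h$ is the same for every $P$. Thus each point of $\mathcal M_f$ is the image of $0$ under an isometry from one fixed manifold
$\mathcal M_h$. This gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1.4}]
Both manifolds have $(p+2)$-model $\mathcal U^{p+2}$ by Theorem \ref{thm-1.2} (4), and $\mathcal M_{e^y}$ is homogeneous by
Theorem \ref{thm-1.3} (2). For $f=e^y+e^{2y}$ and $s:=2^{p+3}e^y$, we have
$$\alpha_f=\frac{(1+s)(1+4s)}{(1+2s)^2}=1+\frac{s}{(1+2s)^2}\,.$$
This is constant on no open interval, so Theorem \ref{thm-1.3} (1) completes the proof.
\end{proof}

\section{Indecomposability}\label{sect-6}

\begin{proof}[Proof of Theorem \ref{thm-1.5}]
If $f=0$, then $h=0$ in Theorem \ref{thm-1.7}, so $\mathcal M_0$ is homogeneous. Since $F_0=yz_0$ is even, $-\operatorname{id}$ is
an isometry of $\mathcal M_0$. Hence $\mathcal M_0$ is a symmetric space. By Theorem \ref{thm-1.2} (3), $\mathcal U^0$ is a
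$0$-model for $\mathcal M_0$ and for every $\mathcal M_f$. It remains to show that $\mathcal U^0$ is indecomposable.

The $X$, $Y$, and $Z_0$ components of a vector $\xi\in V$ are
$$A^0(\xi,Y,Z_0,X),\qquad-A^0(\xi,X,Z_0,X),\qquad-A^0(\xi,X,Y,X)\,.$$
Thus the kernel $K:=\{\xi:A^0(\xi,\cdot,\cdot,\cdot)=0\}$ is $\operatorname{Span}\{\bar X,\bar Y,\bar Z_0\}$. It is totally
isotropic and has codimension $3$.

Suppose $V=V_1\oplus V_2$ orthogonally, with $V_i\ne0$ and $A^0=A_1\oplus A_2$. Then $K=K_1\oplus K_2$, where $K_i$ is the kernel
of $A_i$. Each $V_i$ is non-degenerate, so it does not lie in $K$, and therefore $A_i\ne0$. Since $A_i$ is skew-symmetric in its
first two arguments, $\dim(V_i/K_i)\ge2$. This gives $\dim(V/K)\ge4$, a contradiction.
\end{proof}

\end{document}
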